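\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\mdr}{\operatorname{mdr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[The nine-line counterexample via a collinearity]{A short geometric proof for the nine-line counterexample of Dimca and Pokora}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimca and Pokora found two arrangements of nine lines which share an intersection lattice, but whose Jacobian relations start in degrees \(4\) and \(5\). Their proof is a computer calculation. We prove their whole theorem by hand, including the minimal free resolutions and the statement on stability. In each arrangement, exactly two intersection points are not joined to the quadruple point by a line of the arrangement. These two points and the quadruple point are collinear in the first arrangement and not in the second. This reduces the theorem to resolving the monomial ideals \((u,v^2w)\) and \((uv,uw,v^2)\).
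\end{abstract}

\maketitle

\section{Introduction}

Write \(S=\CC[x,y,z]\), and consider an arrangement \(C:h=0\) of \(d\) lines in \(\PP^2\). Its Jacobian relations form the graded module
\[
D_0(h)=\{(a,b,c)\in S^3\;:\;ah_x+bh_y+ch_z=0\},
\]
whose elements we regard as derivations \(a\partial_x+b\partial_y+c\partial_z\). The least degree of a non-zero relation is denoted by \(\mdr(h)\), and the rank two vector bundle associated with \(D_0(h)\) by \(E_C\). If \(C\) has \(n_k\) points of multiplicity \(k\), its total Tjurina number is \(\tau(C)=\sum_k n_k(k-1)^2\). If \(d_1\leq d_2\leq\cdots\) are the degrees of the minimal generators of \(D_0(h)\), the \emph{type} of \(C\) in the sense of \cite{ADP} is \(d_1+d_2+1-d\). Type \(1\) is the plus-one generated case, and type \(2B\) means type \(2\) with four generators.

It has been known since Ziegler's work \cite{Ziegler} that \(\mdr(h)\) is not an invariant of the intersection lattice. Dimca conjectured that it is one when \(\mdr(h)<d/2\), which would have settled Terao's Conjecture for line arrangements, see \cite[Conjecture~1.1]{DP}. Abe conjectured that the lattice decides whether \(E_C\) is stable in the sense of Mumford--Takemoto \cite[Conjecture~2.9]{Abe09}. Dimca and Pokora \cite{DP} refuted both statements by means of the arrangements \(\cA:f=0\) and \(\cB:g=0\), where
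\begin{align}
f={}&(y-z)(y+2z)(2y+z)(x-2y-z)(x-y-2z)\label{eq:f}\\
&\cdot(x-y+z)(x+y-z)(x+y+2z)(2x-y-2z),\notag\\
g={}&x(x-y)(x+y)(x-y-z)(y+z)z(x-z)(x+y+2z)(x-2y-z).\label{eq:g}
\end{align}
This note gives a simpler proof of their result.

\begin{theorem}[Main Theorem of \cite{DP}]\label{thm:main}
For \(\cA\) and \(\cB\) as above, the following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The two intersection lattices are isomorphic. Both arrangements have \((n_2,n_3,n_4)=(9,7,1)\), no points of higher multiplicity, and \(\tau=46\).
\item One has \(\mdr(f)=4\) and \(\mdr(g)=5\).
\item \(E_\cA\) is semistable and not stable, and \(E_\cB\) is stable.
\item There are minimal graded free resolutions
\begin{align}
&0\longrightarrow S(-7)\longrightarrow S(-4)\oplus S(-5)\oplus S(-6)\longrightarrow D_0(f)\longrightarrow 0,\label{eq:resf}\\
&0\longrightarrow S(-6)^2\longrightarrow S(-5)^4\longrightarrow D_0(g)\longrightarrow 0.\label{eq:resg}
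\end{align}
In particular, \(\cA\) is of type \(1\), that is, plus-one generated, and \(\cB\) is of type \(2B\).
\end{enumerate}
\end{theorem}

Since \(4<9/2\), parts (1)--(3) have the following consequence.

\begin{corollary}[\cite{DP}]
The intersection lattice determines neither \(\mdr(h)\) in the range \(\mdr(h)<d/2\), nor the stability of \(E_C\).
\end{corollary}

The proof in \cite{DP}, which is the only earlier one known to us, runs a \textsc{Singular} script. It evaluates \(84\) determinants for each arrangement, finds the ranks of matrices of sizes \(78\times30\) and \(91\times45\), checks an explicit quartic syzygy, and computes the two resolutions. Here all of this is replaced by one local application of Euler's formula and by ten subtractions of linear forms for each arrangement. The quadruple point \(p\) gives a section of \(E_C(5)\), and hence an exact sequence
\[
0\longrightarrow S(-5)\longrightarrow D_0(h)\longrightarrow I(-3)\longrightarrow 0,
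\]
where \(I\) is the ideal of the zero scheme of the section. This scheme consists of a double point of the arrangement and of a tangent vector, based at a triple point and directed towards \(p\). It lies on a line for \(\cA\), but not for \(\cB\).

The method has the following sources. The exact sequence attached to a multiple point goes back to Faenzi and Vall\`es \cite{FV}, see the account in \cite[Section~2]{AAS}. The section we use is Dimca's local derivation, see \cite{Dimca17} and \cite[Theorem~1.3]{DimcaDer}. The closest earlier argument is that of Anghel, Anghel and Stan \cite[Lemma~2.3 and Proposition~4.1]{AAS}. They apply the sequence to a family of triangular arrangements of at least twelve lines, in which \(\mdr\) drops when three reduced points become collinear. Collinearity of the points not joined to \(p\) also appears in \cite[Theorem~1.12(2)]{DimcaDer}, as a necessary condition for \(\mdr\) to equal the multiplicity of \(p\). For \(\cA\) and \(\cB\) there are only two such points, so that condition does not tell them apart. Our contribution is the observation that the non-reduced structure of the zero scheme does, and that it accounts for all of parts (2)--(4). We prove the exact sequence, with this structure, from scratch. None of the results mentioned in this paragraph is assumed.

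\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Jacobian syzygies and a multiple point}

We first recall the standard description of \(E_C\), see for instance \cite{DS14}. The sheaf \(E_C\) is the kernel of the map \((h_x,h_y,h_z):\cO^3\to\cO(d-1)\), which is onto outside a finite set. Hence \(E_C\) is locally free of rank two, with
\[
c_1(E_C)=1-d,\qquad H^0(E_C(j))=D_0(h)_j\quad\text{for all } j.
\]
A derivation preserving the ideal \((h)\) is uniquely the sum of an element of \(D_0(h)\) and a multiple of the Euler derivation. Therefore the Euler sequence identifies \(E_C(1)\) with the sheaf of vector fields on \(\PP^2\) that preserve the ideal of \(C\).

Fix an intersection point \(p\) of \(C\), of multiplicity \(m\). Let \(W\) be the set of intersection points \(q\neq p\) such that the line \(\overline{pq}\) does not belong to \(C\). For \(q\in W\), let \(m_q\) be its multiplicity, and let \(u_q,v_q\) be linear forms generating the ideal of \(q\), with \(u_q\) an equation of \(\overline{pq}\).

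\begin{proposition}\label{prop:sequence}
There is an exact sequence of graded \(S\)-modules
\[
0\longrightarrow S(m-d)\longrightarrow D_0(h)\longrightarrow I(1-m)\longrightarrow 0,
\qquad\text{where}\quad I=\bigcap_{q\in W}\bigl(u_q,v_q^{\,m_q-1}\bigr).
\]
\end{proposition}

\begin{proof}
Write \(p=(a:b:c)\) and \(\partial_p=a\partial_x+b\partial_y+c\partial_z\). Let \(Q\) be the product of the \(d-m\) linear factors of \(h\) that do not vanish at \(p\). The derivation \(Q\partial_p\) sends these factors to multiples of \(Q\), and it kills the other factors. It therefore defines a section \(\sigma\) of \(E_C(d-m)\). We determine the zero scheme \(Z\) of \(\sigma\). There are no zeros outside \(C\), since neither \(Q\) nor the vector field induced by \(\partial_p\) vanishes there.

Let \(q\) be a point lying on exactly \(k\geq1\) lines of \(C\). Take linear coordinates \((u:v:w)\) with \(q=(0:0:1)\), and work in the chart \(w=1\). Near \(q\), the curve \(C\) is defined by a square-free form \(H(u,v)\) of degree \(k\). The fields
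\[
\varepsilon=u\partial_u+v\partial_v,\qquad \eta=H_v\partial_u-H_u\partial_v
\]
form a basis of \(E_C(1)\) at \(q\). Indeed, \(\varepsilon(H)=kH\) and \(\eta(H)=0\). If \(\xi(H)=\varphi H\), then \(\xi-(\varphi/k)\varepsilon\) kills \(H\), so it is a multiple of \(\eta\) because \(H_u\) and \(H_v\) are coprime.

Below, \(\sim\) denotes equality up to a unit of the local ring at \(q\). If \(q=p\), then \(Q\) is a unit and \(\partial_w\) induces the field \(-\varepsilon\). Thus \(\sigma\sim\varepsilon\) is a basis element, and \(p\notin Z\). If \(q\neq p\), choose the coordinates so that \(p=(0:1:0)\). Then \(\overline{pq}\) is the line \(u=0\), and \(\sigma\sim Q\partial_v\). Euler's formula \(kH=uH_u+vH_v\) gives
\[
kH\partial_v=H_v\,\varepsilon-u\,\eta .
\]
There are two cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The line \(\overline{pq}\) belongs to \(C\). Then \(Q\sim H/u\), and \(u\) divides \(H_v\). Hence \(\sigma\sim(H_v/u)\varepsilon-\eta\), and \(q\notin Z\).
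\item The line \(\overline{pq}\) does not belong to \(C\). Then \(Q\sim H\), so \(\sigma\sim H_v\varepsilon-u\eta\). As \(H(0,v)\) is a non-zero constant times \(v^k\), the ideal of \(Z\) at \(q\) is \((u,H_v)=(u,v^{k-1})\). For \(k=1\) this is the unit ideal.
\end{enumerate}
So \(Z\) is finite, and its saturated homogeneous ideal is \(I\). The Koszul complex of a section of a rank two bundle with zeros in codimension two is exact \cite[Chapter~I, \S5]{OSS}. Since \(c_1(E_C)=1-d\), after twisting by \(m-d\) it reads
\[
0\longrightarrow\cO(m-d)\longrightarrow E_C\longrightarrow\cI_Z(1-m)\longrightarrow0 .
\]
Now take global sections of all twists, and use that \(H^1(\PP^2,\cO(j))=0\) for every \(j\).
\end{proof}

\subsection{The lattice and the collinearity}

Number the lines of each arrangement from \(1\) to \(9\), as they appear in \eqref{eq:f} and \eqref{eq:g}, and name an intersection point by the lines through it.

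\begin{lemma}\label{lem:lattice}
In both \(\cA\) and \(\cB\), the intersection points that are not double points are
\[
p=2589,\qquad q=167,\qquad 123,\quad 246,\quad 145,\quad 357,\quad 368,\quad 479 .
\]
In both, the set \(W\) attached to \(p\) consists of the triple point \(q\) and the double point \(q'=34\). The points \(p,q,q'\) are collinear in \(\cA\), and they are not collinear in \(\cB\).
\end{lemma}

\begin{proof}
The lines \(2,5,8,9\) pass through \(p=(0:2:-1)\) in \(\cA\), and through \(p=(1:1:-1)\) in \(\cB\). We scale the equations \(\alpha_i\) of the other five lines so that they take a common value on this vector, namely \(3\) for \(\cA\) and \(2\) for \(\cB\):
\[
\begin{array}{c|ccccc}
 &\alpha_1&\alpha_3&\alpha_4&\alpha_6&\alpha_7\\ \hline
\cA& y-z&2y+z&-x+2y+z&-x+y-z&x+y-z\\
\cB& 2x&x+y&2x-2y-2z&-2z&x-z
\end{array}
\]
Then \(\alpha_i-\alpha_j=0\) is the line joining \(p\) to the intersection of the lines \(i\) and \(j\). Up to non-zero scalars, the ten differences are as follows.
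\begin{center}
\begin{tabular}{c|c|c|c}
\toprule
pairs \(ij\) & \(\alpha_i-\alpha_j\) for \(\cA\) & \(\alpha_i-\alpha_j\) for \(\cB\) & line of the arrangement\\
\midrule
\(13,\ 46\) & \(y+2z\) & \(x-y\) & \(2\)\\
\(14,\ 37\) & \(x-y-2z\) & \(y+z\) & \(5\)\\
\(36\) & \(x+y+2z\) & \(x+y+2z\) & \(8\)\\
\(47\) & \(2x-y-2z\) & \(x-2y-z\) & \(9\)\\
\midrule
\(16,\ 17,\ 67\) & \(x\) & \(x+z\) & none\\
\(34\) & \(x\) & \(x-3y-2z\) & none\\
\bottomrule
\end{tabular}
\end{center}
A point other than \(p\) lies on at most one of the lines \(2,5,8,9\). So if it has multiplicity at least three, or belongs to \(W\), then it lies on two of the other five lines and is recorded in the table. Three of those five lines, say \(i,j,k\), are concurrent exactly when the pairs \(ij\) and \(ik\) give the same line through \(p\). By the table, this happens only for \(1,6,7\). Hence the first four rows give the six triple points other than \(q\), and the last two rows give \(W=\{q,q'\}\). The last two rows also show that \(\overline{pq}=\overline{pq'}\) in \(\cA\), and that \(\overline{pq}\neq\overline{pq'}\) in \(\cB\).
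\end{proof}

\subsection{Resolutions, minimal degrees, and stability}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lattice}, the numbering of the lines identifies the two lattices, and \(n_4=1\), \(n_3=7\). Counting pairs of lines gives \(n_2=36-6-21=9\), so \(\tau=9+7\cdot4+9=46\). This is part (1).

For \(h\in\{f,g\}\), Proposition~\ref{prop:sequence} with \(d=9\) and \(m=4\) gives
\begin{equation}\label{eq:main}
0\longrightarrow S(-5)\longrightarrow D_0(h)\longrightarrow I(-3)\longrightarrow0 .
\end{equation}

For \(\cA\), choose coordinates in which \(u=0\) is the line through \(p,q,q'\), and the points \(q\) and \(q'\) have ideals \((u,v)\) and \((u,w)\). Then
\[
I=(u,v^2)\cap(u,w)=(u,\,v^2w).
\]
This is a complete intersection, with resolution
\[
0\longrightarrow S(-4)\longrightarrow S(-1)\oplus S(-3)\longrightarrow I\longrightarrow0 .
\]

For \(\cB\), the points \(p,q,q'\) form a triangle. Take as coordinates \(u,v,w\) the equations of its sides \(\overline{pq}\), \(\overline{qq'}\), \(\overline{pq'}\). Then
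\[
I=(u,v^2)\cap(v,w)=(uv,\,uw,\,v^2).
\]
These three generators have the \(S\)-linearly independent relations \((w,-v,0)\) and \((v,0,-u)\). In any relation \((a,b,c)\) one has \(v\mid b\) and \(u\mid c\). After subtracting multiples of the two given relations we may thus assume \(b=c=0\), and then \(a=0\). So the resolution is
\[
0\longrightarrow S(-3)^2\longrightarrow S(-2)^3\longrightarrow I\longrightarrow0 .
\]

By the horseshoe lemma applied to \eqref{eq:main}, a free resolution of \(D_0(h)\) is obtained by twisting that of \(I\) by \(-3\) and adding one generator of degree \(5\). This gives \eqref{eq:resf} and \eqref{eq:resg}. Both are minimal, because in each of them every relation has larger degree than every generator. The types are \(4+5+1-9=1\) for \(\cA\), and \(5+5+1-9=2\), with four generators, for \(\cB\). This proves part (4), and the lowest degrees of the generators give part (2).

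Finally, both bundles have slope \(c_1/2=-4\). A rank one subsheaf of \(E_C\) has the same degree as its double dual, which is a line bundle \(\cO(-j)\subset E_C\). Such an inclusion exists exactly when \(D_0(h)_j\neq0\). Hence the largest degree of a rank one subsheaf is \(-\mdr(h)\). For \(\cA\) it equals the slope, so \(E_\cA\) is semistable and not stable. For \(\cB\) it is \(-5<-4\), so \(E_\cB\) is stable. This is part (3).
\end{proof}

\section{Where the jump occurs}

This section is not needed for Theorem~\ref{thm:main}. It locates \(\cA\) among all realizations of its lattice.

\begin{proposition}
Let \(C:h=0\) be a line arrangement with the same intersection lattice as \(\cA\). If \(C\) is not projectively equivalent to \(\cA\), then \(\mdr(h)=5\), the bundle \(E_C\) is stable, and the minimal resolution of \(D_0(h)\) has the form \eqref{eq:resg}.
\end{proposition}

\begin{proof}
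The argument of Section~\ref{sec:end} uses only the lattice and whether \(p,q,q'\) are collinear. It is therefore enough to show that all realizations in which they are collinear are projectively equivalent.

Number the lines as in Lemma~\ref{lem:lattice}, and scale \(\alpha_1,\alpha_3,\alpha_4,\alpha_6,\alpha_7\) to a common value at \(p\). The forms \(u=\alpha_3-\alpha_1\) and \(v=\alpha_4-\alpha_1\) define the lines \(2\) and \(5\), so together with \(w=\alpha_1\) they are coordinates. The triple points \(357\) and \(246\) give
\[
\alpha_7=w+u+tv,\qquad \alpha_6=w+su+v
\]
for some \(s,t\in\CC\), and the triple point \(167\) gives \(st=1\). The lines \(8\) and \(9\) are defined by \(\alpha_3-\alpha_6\) and \(\alpha_4-\alpha_7\). Thus \(t\) determines \(C\) up to projective equivalence. The lines \(\overline{pq}\) and \(\overline{pq'}\) have equations \(u+tv=0\) and \(u-v=0\), so they coincide exactly when \(t=-1\).
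\end{proof}

In this parameter, \(\cA\) corresponds to \(t=-1\) and \(\cB\) to \(t=1/2\).

\end{document}
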